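\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\X}{\mathrm X}
\newcommand{\Zk}{\mathrm Z}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fg}{\mathfrak g}
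\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title[Canonical non-ergodic structure theorem]{Canonical and homogeneous forms of the non-ergodic Host--Kra--Ziegler structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jamneshan and Machado showed that the $k$th Host--Kra factor of a $\Z^d$-system is an inverse limit of measurable bundles of $k$-step nilsystems. We strengthen this in three ways. The acting group may be any compactly generated nilpotent Lie group. The bundles are given by an explicit formula in terms of a generating function, and are preserved by all symmetries of that function; this gives invariant bundles for affinely invariant random subsets of $\Z^d$ in every dimension, without property (T). Finally, for $\Z^d$-actions the bundles can be replaced by ordinary $2k$-step nilsystems carrying invariant measures, and the step $2k$ is optimal.
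\end{abstract}

\maketitle

\section{Introduction}

By the structure theorem of Host and Kra \cite{hk} and Ziegler \cite{z}, the $k$th Host--Kra factor $\Zk_k(\X)$ of an ergodic $\Z$-system $\X$ is an inverse limit of $k$-step nilsystems. Candela and Szegedy \cite{cs} proved the same for ergodic actions of finitely generated nilpotent groups. For $\Z^d$-actions, Jamneshan and Machado \cite{jm} recently dispensed with ergodicity.

\begin{theorem}[{\cite[Theorem 1.2]{jm}}]\label{t:jm}
For every measure-preserving $\Z^d$-system $\X$ and every $k\ge1$, the factor $\Zk_k(\X)$ is an inverse limit of bundles of $k$-step nilsystems over the invariant factor.
\end{theorem}

The bundles in Theorem~\ref{t:jm} result from arbitrary choices on the ergodic components, so a transformation normalizing the action has no reason to preserve them. Our main result replaces these choices by a formula, and applies to a much larger class of groups.

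We identify factors with invariant $\sigma$-algebras modulo null sets and write $\I$ for the invariant factor. The remaining terminology is recalled in Section~\ref{s:prelim}. Let $f$ be a square-integrable function with values in a separable Hilbert space $\cH$, and let $\cX_f$ be the smallest factor that contains $\I$ and makes $f$ measurable. For $\eps>0$, call a factor $\cW$ \emph{$\eps$-admissible} if
\[
\I\subseteq\cW\subseteq\cX_f
\qquad\text{and}\qquad
\E\bigl(\norm{f-\E(f\mid\cW)}_{\cH}^2\bigm|\I\bigr)\le\eps^2\quad\text{a.e.}
\]
Define $\cY_\eps(f)$ to be the intersection of all $\eps$-admissible factors.

\begin{theorem}\label{t:main}
Let $\Delta$ be a compactly generated nilpotent Lie group, not necessarily connected. Let $\X=(X,\nu,T)$ be a measure-preserving $\Delta$-system, let $k\ge1$, and let $f\in L^2(\Zk_k(\X);\cH)$.
\begin{itemize}
\item[(i)] Each $\cY_\eps(f)$ is a bundle of $k$-step nilsystems over the invariant factor.
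\item[(ii)] The factors $\cY_{1/n}(f)$ increase with $n$, and $\cX_f$ is their inverse limit. In particular, if $f$ generates $\Zk_k(\X)$, then $\Zk_k(\X)$ is their inverse limit.
\item[(iii)] Let $(\X',f')$ be a second such pair, and let $S\colon X\to X'$ be an isomorphism of probability spaces that conjugates the group $T(\Delta)$ onto $T'(\Delta)$. If $f'\circ S=\Theta f$ for an $\I$-measurable field $\Theta$ of unitary operators on $\cH$, then $S^{-1}\cY_\eps(f')=\cY_\eps(f)$ for all $\eps>0$.
\end{itemize}
\end{theorem}

Every factor is generated by one bounded real function. Thus (i) and (ii) contain Theorem~\ref{t:jm} and extend it to, for instance, all finitely generated nilpotent groups, $\R^d$, and the real Heisenberg group. Part (iii) has the following consequence.

\begin{corollary}\label{c:inv}
Let $\Delta,\X,k$ be as in Theorem~\ref{t:main}, and let $\Lambda$ be any group of measure-preserving transformations of $X$ normalizing $T(\Delta)$. There is an increasing sequence of $\Lambda$-invariant factors of $\Zk_k(\X)$, each a bundle of $k$-step nilsystems over the invariant factor, such that every function in $L^2(\Zk_k(\X))$ with precompact $\Lambda$-orbit is measurable with respect to their inverse limit.
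\end{corollary}

If $\Lambda$ is a compact group acting continuously, as for an isotropic random field on $\R^d$, the inverse limit is all of $\Zk_k(\X)$. In general some condition on the functions is needed; see Example~\ref{ex:bernoulli}.

The need for invariant bundles arose in the work of Fraczyk and Machado \cite{fm} on $\mathrm{ASL}_d(\Z)$-invariant random subsets of $\Z^d$. There $X=\{0,1\}^{\Z^d}$, and the $\mathrm{SL}_d(\Z)$-invariant function $\E(x_0\mid\Zk_k(\X))$ has to be approximated on bundles to which the whole affine group descends. They obtain such bundles from Theorem~\ref{t:jm} by means of property (T), and single this out as the one step of their argument in which $d\ge3$ is essential. Corollary~\ref{c:inv} supplies these bundles for every $d$, and with $\mathrm{SL}_d(\Z)$ replaced by an arbitrary subgroup of $\mathrm{GL}_d(\Z)$. We do not address the other steps of their classification.

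Earlier non-ergodic results include the nilsequence decomposition in \cite[Proposition 3.1]{cfh}, the case $k=1$ in \cite{edeko}, and the study of non-ergodic nilsystems with Haar measure in \cite{her}. For ergodic flows, see \cite{potts,zflow}. We prove (i) by adapting the selection argument of \cite{jm}. The point of (ii) is that a factor which almost contains a nilfactor contains it exactly, so the intersection defining $\cY_\eps(f)$ cannot be too small. The closest result we know is the local rigidity of self-joinings due to Van Den Eeckhaut and Jamneshan \cite{vj}, who use it, for ergodic $\Z$-systems, to make nilfactors invariant under a compact abelian group of automorphisms.

Our second result removes the measurable base and the varying translations from Theorem~\ref{t:jm} altogether. We say that $\X$ has \emph{order $k$} if $\X=\Zk_k(\X)$.

\begin{theorem}\label{t:homog}
Let $d,k\ge1$.
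\begin{itemize}
\item[(i)] There is a compact metrizable $\Z^d$-space $U_{d,k}$, which is a countable product of $2k$-step nilmanifolds with translation actions, such that a $\Z^d$-system has order $k$ if and only if it is isomorphic to $U_{d,k}$ with some invariant probability measure. In particular, every system of order $k$ is an inverse limit of $2k$-step nilsystems with invariant (not necessarily Haar) measures.
\item[(ii)] There is a $\Z^d$-system of order $k$ that is not a factor of any inverse limit of $(2k-1)$-step nilsystems with invariant measures.
\end{itemize}
\end{theorem}

For $k=1$ the extra step is visible in the map $(a,y)\mapsto(a,y+a)$ of $\T^2$, which is both a bundle of rotations and a $2$-step nilsystem. For general $k$ we use the Hall--Petresco nilmanifolds of polynomial sequences, familiar from \cite{z,fr,hkb}.

\section{Preliminaries}\label{s:prelim}

Throughout, ``$k$-step'' means of step at most $k$. We write $[g,h]=ghg^{-1}h^{-1}$, and $N_{(1)}=N$, $N_{(i+1)}=[N,N_{(i)}]$ for the lower central series of a group $N$.

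Let $\Delta$ be a compactly generated nilpotent Lie group. A \emph{$\Delta$-system} $\X=(X,\nu,T)$ is a measure-preserving Borel action on a standard probability space. By \cite{var} we may take $X$ compact metric and the action continuous. Fix a dense finitely generated subgroup $\Delta_0\le\Delta$. It exists because the identity component $\Delta^\circ$ is generated by finitely many one-parameter subgroups and $\Delta/\Delta^\circ$ is finitely generated. By continuity, $\Delta$ and $\Delta_0$ have the same invariant measures on $X$, and for each of these the same factors and the same invariant functions in $L^2$.

Let $\pi_0\colon X\to\Omega$ realize $\I$, let $\nu=\int_\Omega\nu_\xi\,d\mu(\xi)$ be the ergodic decomposition, and put $\X_\xi=(X,\nu_\xi,T)$. Given a factor $\cW\supseteq\I$, choose a countable $\Delta_0$-invariant algebra of Borel sets generating it. This algebra generates a factor $\cW_\xi$ of $\X_\xi$, the \emph{fiber} of $\cW$. A different choice changes $\cW_\xi$ only for a null set of $\xi$.

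\begin{lemma}\label{l:fibers}
The following hold for factors containing $\I$.
\begin{itemize}
\item[(a)] If $h\in L^2(\nu;\cH)$, then $\E_\nu(h\mid\cW)=\E_{\nu_\xi}(h\mid\cW_\xi)$ holds $\nu_\xi$-a.e.\ for a.e.\ $\xi$.
\item[(b)] $\cW\subseteq\cW'$ if and only if $\cW_\xi\subseteq\cW'_\xi$ for a.e.\ $\xi$.
\item[(c)] Countable joins and countable intersections can be computed on the fibers.
\item[(d)] The intersection of any family is the intersection of a countable subfamily.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), integrate over $B\cap\pi_0^{-1}C$, with $B$ in the chosen countable algebra and $C\subseteq\Omega$ Borel. Part (b) follows by applying (a) to the indicators of a countable algebra generating $\cW$. The assertion on joins is clear.

For intersections, let $P_i$, $i\ge1$, be the conditional expectations onto the given factors and put $Q=\sum_i2^{-i}P_i$. This is a positive semidefinite contraction whose fixed space is the intersection of the ranges of the $P_i$. Hence $Q^n$ converges strongly to the projection onto that intersection. The same holds on each fiber, and $Q^n$ acts fiberwise by (a). Testing on a countable algebra generating the Borel sets of $X$ gives (c). Finally, (d) follows from the separability of $L^2(\nu)$.
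\end{proof}

A \emph{$k$-step nilmanifold} is a quotient $M=N/\Gamma$ of a compactly generated $k$-step nilpotent Lie group by a discrete cocompact subgroup. The group $\Gamma$ is then finitely generated. A continuous homomorphism $\alpha\colon\Delta\to N$ makes $M$ a \emph{$k$-step nilsystem}. Unless another invariant measure is mentioned, $M$ carries its Haar measure $m_M$. A \emph{nilfactor} of an ergodic system is a factor isomorphic to a $k$-step nilsystem, with $k$ fixed by the context.

\begin{definition}[{cf.\ \cite[Definition 2.2]{jm}}]
A \emph{bundle of $k$-step nilsystems} over $(\Omega,\mu)$ is a system
\[
\Bigl(\bigsqcup_j\Omega_j\times M_j,\ \sum_j\mu|_{\Omega_j}\otimes m_{M_j}\Bigr),
\qquad t\cdot(\xi,y)=(\xi,\alpha_\xi(t)y).
\]
Here $(\Omega_j)$ is a countable measurable partition of $\Omega$, the $M_j=N_j/\Gamma_j$ are $k$-step nilmanifolds, $(M_j,\alpha_\xi)$ is an ergodic nilsystem for a.e.\ $\xi\in\Omega_j$, and $\xi\mapsto\alpha_\xi(t)$ is measurable for each $t$. A factor of $\X$ is a \emph{bundle over the invariant factor} if it is generated by a factor map onto such a system whose first coordinate is $\pi_0$.
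\end{definition}

We use the Host--Kra factors of \cite[Section 5]{cs} attached to the lower central series. Let $\Delta^{[n]}\le\Delta^{\{0,1\}^n}$ be generated by the elements that equal some $t\in\Delta_{(i+1)}$ on a face of codimension $i\ge0$ and equal $e$ elsewhere. For abelian $\Delta$ this is the diagonal subgroup, and what follows is the usual construction. Put $\nu^{[0]}=\nu$, and let $\nu^{[n+1]}$ be the relatively independent square of $\nu^{[n]}$ over the $\Delta^{[n]}$-invariant sets. For bounded real $h$ put
\[
\norm h_{U^n}^{2^n}=\int\prod_{\omega\in\{0,1\}^n}h(x_\omega)\,d\nu^{[n]}.
\]
The factor $\Zk_k(\X)$ is generated by the dual functions
\begin{equation}\label{e:dual}
\E_{\nu^{[k+1]}}\Bigl(\prod_{\omega\ne0}h_\omega(x_\omega)\Bigm|x_0\Bigr),\qquad h_\omega\in L^\infty(\nu).
\end{equation}
The group $\Delta_0^{[n]}$ is dense in $\Delta^{[n]}$. By induction, $\Delta$ and $\Delta_0$ therefore have the same measures $\nu^{[n]}$ and the same Host--Kra factors.

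\begin{theorem}\label{t:cs}
Let $\Delta$ be a finitely generated discrete nilpotent group and $\X$ an ergodic $\Delta$-system. For bounded real $h$, one has $\norm h_{U^{k+1}}=0$ if and only if $\E(h\mid\Zk_k(\X))=0$. Every factor $\cW\subseteq\Zk_k(\X)$ is the join of an increasing sequence of nilfactors.
\end{theorem}

\begin{proof}
For the first assertion, and for the second with $\cW=\Zk_k(\X)$, see \cite[Theorem 1.2 and Sections 3 and 5]{cs}. By induction and the mean ergodic theorem, factor maps send cube measures to cube measures. So for general $\cW$ the $U^{k+1}$ seminorm of the system $\cW$ is a norm. Hence this system equals its own $k$th Host--Kra factor, and the cited result applies to it.
\end{proof}

\begin{lemma}\label{l:zk}
For every $\Delta$-system, $\I\subseteq\Zk_k(\X)$ and $\Zk_k(\X)_\xi=\Zk_k(\X_\xi)$ for a.e.\ $\xi$.
\end{lemma}

\begin{proof}
We claim that $\nu^{[n]}=\int\nu_\xi^{[n]}\,d\mu(\xi)$. If this holds for $n$, it is the disintegration of $\nu^{[n]}$ over the invariant map $\pi_0(x_0)$. By the mean ergodic theorem for $\Delta_0^{[n]}$, the conditional expectation onto the invariant sets can be computed on its fibers. This gives the claim for $n+1$.

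Thus the functions \eqref{e:dual} are computed fiberwise. Taking one $h_\omega$ invariant and the others equal to $1$ shows that $\I\subseteq\Zk_k(\X)$. To generate the Host--Kra factor, for $\nu$ or for any $\nu_\xi$, it suffices to take the $h_\omega$ among the indicators of a fixed countable algebra generating the Borel sets. The lemma follows.
\end{proof}

The proof also shows that the seminorm characterization in Theorem~\ref{t:cs} holds without ergodicity. We need three more known results.

\begin{theorem}\label{t:leibman}
Let a finitely generated nilpotent group $\Delta$ act on a $k$-step nilmanifold $N/\Gamma$ through $\alpha\colon\Delta\to N$. Every ergodic invariant probability measure is the $H$-invariant probability measure on a compact orbit $Hx$, for some closed subgroup $H\supseteq\alpha(\Delta)$ of $N$. In particular, it defines a $k$-step nilsystem.
\end{theorem}

\begin{proof}
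By Leibman's theorem on linear actions of amenable groups (\cite[\S1.4]{l2}, \cite{l1}), every orbit closure has the form $Hx$, and the orbit is well distributed in it. Apply this at a generic point of the measure. The stabilizer of $x$ in $H$ is discrete, cocompact and finitely generated, so $H$ is compactly generated.
\end{proof}

\begin{theorem}\label{t:count}
The pairs $(N,\Gamma)$ defining nilmanifolds fall into countably many isomorphism classes.
\end{theorem}

\begin{proof}
See \cite{hkb}; we use the formulation in \cite[Section 2]{jm}.
\end{proof}

\begin{theorem}\label{t:jvn}
Let $V$ be a standard Borel space and $R\subseteq\Omega\times V$ a Borel set whose section over $\xi$ is nonempty for $\mu$-a.e.\ $\xi$. Then there is a Borel map $s\colon\Omega\to V$ with $(\xi,s(\xi))\in R$ for $\mu$-a.e.\ $\xi$.
\end{theorem}

\begin{proof}
Modify the Jankov--von Neumann selector \cite[Theorem 18.1]{ke} on a null set.
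\end{proof}

\section{Proof of Theorem \ref{t:main}}

We first treat discrete groups. Until the subsection on Lie groups, we work with the following data.
\begin{itemize}
\item An integer $k\ge1$ and a finitely generated discrete nilpotent group $\Delta$.
\item A list $M_j=N_j/\Gamma_j$, $j\in\N$, of all $k$-step nilmanifolds up to isomorphism.
\item The Polish spaces $\Hom(\Delta,N_j)$, topologized through the images of a finite generating set.
\end{itemize}

\subsection*{Rigidity of nilfactors}

\begin{lemma}\label{l:test}
Let $\cN$ be a nilfactor of an ergodic system $\X$. There is a finite set $\mathcal U$ of $\cN$-measurable functions of modulus one such that every factor $\cW$ of $\X$ with $\E(u\mid\cW)\ne0$ for all $u\in\mathcal U$ contains $\cN$.
\end{lemma}

\begin{proof}
Realize $\cN$ on $N/\Gamma$. For $0\le i\le k$ let $K_i$ be the closure of $N_{(i+1)}\Gamma$, and let $\cN_i$ be the factor given by $N/K_i$. Then $\cN_0$ is trivial and $\cN_k=\cN$.

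Fix $1\le i\le k$. Since $N_{(i)}$ is central modulo $N_{(i+1)}$, the group $K_i$ is normal in $K_{i-1}$, and the image of $N_{(i)}$ in $A_i=K_{i-1}/K_i$ is dense and abelian. So $A_i$ is a compact abelian Lie group, and its dual is finitely generated. It acts freely on $N/K_i$ on the right. This action commutes with $N$, and its orbits are the fibers of $N/K_i\to N/K_{i-1}$.

Choose a Borel section $s$ of this projection. For $\chi$ in a finite generating set of $\widehat{A_i}$ put $u_\chi(s(y)a)=\chi(a)$, and regard $u_\chi$ as a function on $X$. These functions generate $\cN_i$ together with $\cN_{i-1}$. Moreover,
\[
u_\chi\circ T^t=c_{\chi,t}\,u_\chi\qquad(t\in\Delta),
\]
where $c_{\chi,t}$ has modulus one and is $A_i$-invariant, hence $\cN_{i-1}$-measurable. Let $\mathcal U$ consist of these functions for $i=1,\dots,k$.

Let $\cW$ be as in the statement, and assume inductively that $\cN_{i-1}\subseteq\cW$. For $u_\chi$ at level $i$, the function $v=\E(u_\chi\mid\cW)$ also satisfies $v\circ T^t=c_{\chi,t}v$. Thus $v\overline{u_\chi}$ is invariant, hence constant, and the constant is nonzero by hypothesis. So $u_\chi$ is $\cW$-measurable, and $\cN_i\subseteq\cW$.
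\end{proof}

\begin{lemma}\label{l:rigid}
Let $\X$ be ergodic, let $f\in L^2(\nu;\cH)$, and let $\cN\subseteq\cX_f$ be a nilfactor. There is $\delta>0$ such that every factor $\cW$ with $\norm{f-\E(f\mid\cW)}_2\le\delta$ contains $\cN$.
\end{lemma}

\begin{proof}
Otherwise there are factors $\cW_n\not\supseteq\cN$ with $\E(f\mid\cW_n)\to f$ in $L^2$. As the $\cW_n$ are invariant, $\E(f\circ T^t\mid\cW_n)\to f\circ T^t$ for every $t$. Consequently, for bounded Lipschitz $\Phi\colon\cH^r\to\mathbb C$, the distance from
\[
\Phi(f\circ T^{t_1},\dots,f\circ T^{t_r})
\]
to $L^2(\cW_n)$ tends to zero. Such functions are dense in $L^2(\cX_f)$, so $\E(u\mid\cW_n)\to u$ for every $u\in L^2(\cX_f)$. For large $n$ this contradicts Lemma~\ref{l:test}.
\end{proof}

For $\Delta=\Z$ the next lemma goes back to Parry \cite{parry}, and the continuity of factor maps between ergodic nilsystems is in \cite{hkm}. We include a proof in our generality.

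\begin{lemma}\label{l:sub}
Let $\X$ be ergodic and let $\cN\subseteq\Zk_k(\X)$ be a nilfactor. Then every factor $\cW\subseteq\cN$ is a nilfactor.
\end{lemma}

\begin{proof}
We first show that a factor map $p\colon M\to M'$ between ergodic nilsystems agrees a.e.\ with a surjective submersion. Its graph joining is ergodic, so by Theorem~\ref{t:leibman} it is the invariant measure on a compact orbit of a closed subgroup $H\le N\times N'$. Both marginals have full support, so $H$ acts transitively on $M$ and on $M'$.

Invariance of the graph joining gives $p(hx)=hp(x)$ a.e., for each $h\in H$. By Fubini's theorem there is $x_0$ with $p(hx_0)=hp(x_0)$ for a.e.\ $h$. If $g\in H$ fixes $x_0$, we can choose $h$ so that this identity holds for both $h$ and $hg$, and then $g$ fixes $p(x_0)$. Hence $hx_0\mapsto hp(x_0)$ is a well-defined equivariant map of homogeneous spaces of $H$. It is a surjective submersion and equals $p$ a.e.

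By Theorem~\ref{t:cs}, $\cW$ is the join of nilfactors $\cN_1\subseteq\cN_2\subseteq\cdots$. Realize $\cN$ on $M$ and $\cN_n$ on $M'_n$, and represent the factor maps by submersions $p_n\colon M\to M'_n$ and $q_n\colon M'_{n+1}\to M'_n$. By continuity, $p_n=q_np_{n+1}$ everywhere. The sets
\[
R_n=\{(x,y)\in M\times M:p_n(x)=p_n(y)\}
\]
form a decreasing sequence of compact submanifolds, each of pure dimension. Their dimension is eventually constant. From then on $R_{n+1}$ is a union of connected components of $R_n$, so the sequence stabilizes. Thus $q_n$ is bijective for all large $n$, and $\cW=\cN_n$ for such $n$.
\end{proof}

\subsection*{The selection lemma}

The argument below follows \cite[Section 3]{jm}. Allowing $\eps=0$ lets us use it both to construct bundles and to recognize them.

\begin{lemma}\label{l:select}
Let $\cW\supseteq\I$ be a factor of a $\Delta$-system $\X$, let $h\in L^2(\cW;\cH)$, and let $\eps\ge0$. Suppose that for a.e.\ $\xi$ there is a nilfactor $\cN\subseteq\cW_\xi$ with $\norm{h-\E_{\nu_\xi}(h\mid\cN)}_{L^2(\nu_\xi)}\le\eps$. Then there is a factor $\cY\subseteq\cW$ which is a bundle of $k$-step nilsystems over the invariant factor and satisfies
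\[
\E\bigl(\norm{h-\E(h\mid\cY)}_\cH^2\bigm|\I\bigr)\le\eps^2\quad\text{a.e.}
\]
In particular, if $\cW_\xi$ is a nilfactor for a.e.\ $\xi$, then $\cW$ itself is such a bundle.
\end{lemma}

\begin{proof}
Realize $\cW$ by an equivariant Borel map $\pi$ from $X$ to the shift $W=[0,1]^\Delta$. Put $\eta_\xi=\pi_*\nu_\xi$ and regard $h$ as a Borel function on $W$. Choose countable uniformly dense sets $\mathcal C\subseteq C(W)$, $\mathcal C_j\subseteq C(M_j)$ and $\mathcal D_j\subseteq C(M_j;\cH)$. Let $R$ be the set of tuples $(\xi,j,\alpha,\lambda)$, where $\alpha\in\Hom(\Delta,N_j)$ and $\lambda$ is a probability measure on $W\times M_j$, such that
\begin{itemize}
\item[(R1)] $\lambda$ has marginals $\eta_\xi$ and $m_{M_j}$, and is invariant under the product of the shift and $\alpha$;
\item[(R2)] $\inf_{a\in\mathcal C}\int|a(w)-b(y)|^2\,d\lambda(w,y)=0$ for every $b\in\mathcal C_j$;
\item[(R3)] $\inf_{v\in\mathcal D_j}\int\norm{h(w)-v(y)}_\cH^2\,d\lambda(w,y)\le\eps^2$.
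\end{itemize}
Invariance is a closed condition on $(\alpha,\lambda)$, the map $\xi\mapsto\eta_\xi$ is Borel, and the integral of a nonnegative Borel function is Borel in $\lambda$. Hence $R$ is Borel. The graph joining of the nilfactor in the hypothesis shows that almost every section is nonempty. Theorem~\ref{t:jvn} provides a Borel choice $(j(\xi),\alpha_\xi,\lambda_\xi)$.

Put $\Omega_j=\{\xi:j(\xi)=j\}$ and consider the invariant measure
\[
\lambda=\int_\Omega\delta_\xi\otimes\lambda_\xi\,d\mu(\xi)
\qquad\text{on}\qquad\bigsqcup_j\Omega_j\times W\times M_j.
\]
Its $(\xi,w)$-marginal is $(\pi_0,\pi)_*\nu$, and its $(\xi,y)$-marginal is $\sum_j\mu|_{\Omega_j}\otimes m_{M_j}$. Given $b\in\mathcal C_j$ and $n\ge1$, take for each $\xi\in\Omega_j$ the first $a\in\mathcal C$ for which the integral in (R2) is less than $1/n$. Letting $n\to\infty$ shows that $b(y)$ is $\lambda$-a.e.\ a measurable function of $(\xi,w)$. Therefore $y=\phi(\xi,w)$ a.e.\ for a Borel map $\phi$.

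By the invariance of $\lambda$, the map $x\mapsto(\pi_0(x),\phi(\pi_0(x),\pi(x)))$ is a factor map. Almost every $(M_{j(\xi)},\alpha_\xi)$ is a factor of $\X_\xi$, hence ergodic, so the target is a bundle. The factor $\cY$ generated by this map lies in $\cW$, and (R3) gives the required bound.

For the last assertion take $\eps=0$ and a bounded real function $h$ generating $\cW$.
\end{proof}

\subsection*{The canonical inverse system}

Let $\X$ and $f$ be as in Theorem~\ref{t:main}. By Lemmas~\ref{l:fibers} and~\ref{l:zk}, for a.e.\ $\xi$ the fiber $(\cX_f)_\xi$ is the factor of $\X_\xi$ generated by $f$, and it lies in $\Zk_k(\X_\xi)$. By Theorem~\ref{t:cs} it is an increasing join of nilfactors.

\smallskip
\noindent\emph{Proof of \textup{(i)}.}
By martingale convergence, Lemma~\ref{l:select} applies to $\cX_f$, $f$ and $\eps$. It yields an $\eps$-admissible factor $\cW$ almost all of whose fibers are nilfactors. By definition, $\I\subseteq\cY_\eps(f)\subseteq\cW$. Lemma~\ref{l:sub} shows that almost every fiber of $\cY_\eps(f)$ is a nilfactor, and the last assertion of Lemma~\ref{l:select} gives (i).

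\smallskip
\noindent\emph{Proof of \textup{(ii)}.}
As $\eps$ decreases there are fewer admissible factors, so their intersection increases. By Lemma~\ref{l:fibers}(d), write $\cY_{1/n}(f)=\bigcap_{i\in\N}\cW_{n,i}$ with each $\cW_{n,i}$ being $1/n$-admissible. Outside a single null set of $\xi$ we have, for all $n$ and $i$,
\[
\cY_{1/n}(f)_\xi=\bigcap_{i\in\N}(\cW_{n,i})_\xi,
\qquad
\norm{f-\E_{\nu_\xi}(f\mid(\cW_{n,i})_\xi)}_{L^2(\nu_\xi)}\le\frac1n.
\]
Fix such a $\xi$ and a nilfactor $\cN\subseteq(\cX_f)_\xi$, and let $\delta$ be given by Lemma~\ref{l:rigid}. If $1/n\le\delta$, every $(\cW_{n,i})_\xi$ contains $\cN$, and hence so does $\cY_{1/n}(f)_\xi$. Since the nilfactors generate $(\cX_f)_\xi$, we obtain $\bigvee_n\cY_{1/n}(f)_\xi=(\cX_f)_\xi$. Lemma~\ref{l:fibers}(b) and (c) now give (ii).

\smallskip
\noindent\emph{Proof of \textup{(iii)}.}
Pulling back by $S$ is an isomorphism between the lattices of factors of $\X'$ and $\X$, and it matches the invariant factors. As $\Theta$ is $\I$-measurable and invertible, it takes $\cX_{f'}$ to $\cX_f$. For $\cW\supseteq\I$ we have $\E(\Theta f\mid\cW)=\Theta\,\E(f\mid\cW)$, so
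\[
\norm{\Theta f-\E(\Theta f\mid\cW)}_\cH=\norm{f-\E(f\mid\cW)}_\cH\quad\text{a.e.}
\]
Thus $S$ matches the two families of $\eps$-admissible factors, and therefore their intersections.

\subsection*{Passing to Lie groups}

Give the group $\Aut(M,m_M)$ of measure-preserving transformations its weak topology, which is that of convergence in measure.

\begin{lemma}\label{l:closed}
Let $M=N/\Gamma$ be a $k$-step nilmanifold on which $N$ acts faithfully. Then $N\to\Aut(M,m_M)$ is a homeomorphism onto a closed subgroup.
\end{lemma}

\begin{proof}
The map is a continuous injective homomorphism, and a locally compact subgroup of a Hausdorff group is closed. So it suffices to show that $g_n\to\mathrm{id}$ in $\Aut(M,m_M)$ implies $g_n\to e$ in $N$. We prove this for sequences in $N_{(i)}$ by descending induction on $i$. The case $i=k+1$ is trivial, and in the inductive step we may pass to subsequences.

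For any convergent sequence $h_n$ in $N$, the elements $[g_n,h_n]\in N_{(i+1)}$ tend to the identity in $\Aut(M,m_M)$, hence in $N$. It follows that $g_nhg_n^{-1}\to h$ locally uniformly in $h$. Along a subsequence $g_nx\to x$ for some $x\in M$, and we may assume that $\Gamma$ is the stabilizer of $x$. Write $g_n=b_n\gamma_n$ with $b_n\to e$ and $\gamma_n\in\Gamma$. Then $[\gamma_n,h]\to e$ locally uniformly.

As $\Gamma$ is discrete and finitely generated, $\gamma_n$ is central in $\Gamma$ for large $n$. The map $h\mapsto[\gamma_n,h]$ is then right $\Gamma$-invariant, so it tends to $e$ uniformly on all of $N$. Choose a symmetric identity neighborhood $V$ such that $V^{2^k}$ contains no nontrivial subgroup. Let $n$ be so large that $\gamma=\gamma_n$ satisfies $[\gamma,h]\in V$ for all $h$. The identity
\[
g[\gamma,h]g^{-1}=[\gamma,g]^{-1}[\gamma,gh]
\]
puts all conjugates of $[\gamma,h]$ in $V^2$. If all conjugates of $u$ lie in $V^m$, then all conjugates of $[u,h]$ lie in $V^{2m}$. Hence $[\dots[\gamma,h_1],\dots,h_r]\in V^{2^r}$ for all $r\ge1$.

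Suppose one of these commutators is nontrivial, and take $r<k$ maximal with this property. Fix its entries $h_1,\dots,h_{r-1}$ and let $h_r$ vary. The resulting map has central values, so it is a homomorphism, and its image is a nontrivial subgroup inside $V^{2^k}$. This is impossible, so $\gamma$ is central in $N$. Since it fixes $x$, it acts trivially on $M$, and $\gamma=e$. Thus $g_n=b_n\to e$.
\end{proof}

\noindent\emph{Conclusion of Theorem \ref{t:main}.}
Let $\Delta$ be a compactly generated nilpotent Lie group. The factors $\Zk_k(\X)$, $\cX_f$ and $\cY_\eps(f)$ are the same for $\Delta$ and for $\Delta_0$. So (ii) follows from the discrete case, and the proof of (iii) is unchanged.

For (i), represent $\cY_\eps(f)$ as a bundle of $\Delta_0$-nilsystems. After dividing by the kernel of its action, we may assume that each $N_j$ acts faithfully on $M_j$. For a.e.\ $\xi\in\Omega_j$, the fiber $\cY_\eps(f)_\xi$ is a $\Delta$-invariant factor of $\X_\xi$. It therefore gives a continuous homomorphism $\Delta\to\Aut(M_j,m_{M_j})$ extending $\alpha_\xi\colon\Delta_0\to N_j$. By Lemma~\ref{l:closed}, this extension is a continuous homomorphism into $N_j$. Its value at $t$ is the limit of $\alpha_\xi(t_n)$ for a fixed sequence $t_n\to t$ in $\Delta_0$, so it is measurable in $\xi$. The same map thus represents $\cY_\eps(f)$ as a bundle of $\Delta$-nilsystems.\qed

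\subsection*{Invariant bundles}

\begin{proof}[Proof of Corollary \ref{c:inv}]
The cube measures depend only on the group $T(\Delta)$, so $\Lambda$ preserves $\Zk_k(\X)$. The vectors in $L^2(\Zk_k(\X))$ with precompact orbit form a closed invariant subspace, on which $\Lambda$ has compact closure in the strong operator topology. By the Peter--Weyl theorem, this subspace is a countable orthogonal sum of finite-dimensional invariant subspaces $V_i$, $i\ge1$. Let $f_i\colon X\to\mathbb C^{\dim V_i}$ list an orthonormal basis of $V_i$, and put
\[
f=\bigoplus_i2^{-i}(\dim V_i)^{-1/2}f_i.
\]
Then $f$ is square-integrable, and for each $S\in\Lambda$ we have $f\circ S=\Theta_Sf$ with a constant unitary operator $\Theta_S$. By Theorem~\ref{t:main}, the factors $\cY_{1/n}(f)$ have the required properties.
\end{proof}

\begin{example}\label{ex:bernoulli}
Let $\Lambda$ be any countably infinite group, acting by shifts on $X=(\T^2)^\Lambda$ with Haar measure. It commutes with the $\Z$-action $T(a_\ell,y_\ell)_\ell=(a_\ell,y_\ell+a_\ell)_\ell$. This system has order $1$, and its invariant factor is given by $a=(a_\ell)_\ell$.

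Let $\cY$ be a $\Lambda$-invariant bundle of nilsystems over this factor. For a.e.\ $a$, the fiber $\cY_a$ is generated by a group of characters of $\T^\Lambda$. By Lemma~\ref{l:test} and martingale convergence, the set $K_a\subseteq\Lambda$ of coordinates occurring in these characters is finite. The law of $K_a$ is shift-invariant. So the numbers $\int_{\{a:\,\ell\in K_a\}}|K_a|^{-1}\,da$ do not depend on $\ell$, and their sum is at most $1$. They must all vanish, whence $\cY=\I$. Thus $\Zk_k(\X)$ need not be an inverse limit of $\Lambda$-invariant bundles, even when $\Lambda$ has property (T).
\end{example}

\section{Proof of Theorem \ref{t:homog}}

In this section $\Delta=\Z^d$. We use the standard fact that a $k$-step nilfactor of an ergodic system is contained in its $k$th Host--Kra factor \cite{hk,hkb}. We also use the following embedding, for which see \cite[\S1.11]{l1} and \cite[Chapter 10]{hkb}.

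\begin{lemma}\label{l:embed}
Let $M=N/\Gamma$ be a $k$-step nilmanifold. There are a $k$-step nilmanifold $\widetilde M=\widetilde N/\widetilde\Gamma$, with $\widetilde N$ connected and simply connected, and a continuous injection $\iota\colon M\to\widetilde M$ such that for each $a\in N$ some $\tilde a\in\widetilde N$ satisfies $\iota(ay)=\tilde a\,\iota(y)$ for all $y\in M$.
\end{lemma}

\begin{proof}
We recall the construction in order to track the step. Map a free $k$-step nilpotent group $F$ of finite rank into $N$ so that it surjects onto $N/N^\circ$, and let $C$ be the universal cover of $N^\circ$. Then $N'=C\rtimes F\to N$ is surjective with discrete kernel. A $(k+1)$-fold commutator in $N'$ lies in this kernel. By connectedness it does not depend on the $C$-coordinates of its entries, so it is trivial.

The group $F$ acts unipotently on $C$, and the action extends to its real Mal'cev completion $F_\R$. The nilpotent group $\widetilde N=C\rtimes F_\R$ contains $N'$ as a closed cocompact subgroup, and hence has the same step \cite[Chapter II]{rag}. Take for $\widetilde\Gamma$ the preimage of $\Gamma$ in $N'$.
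\end{proof}

\subsection*{The nilmanifold of polynomial orbits}

Fix $M$ and $\widetilde M$ as in Lemma~\ref{l:embed}, and let $\fn_i$ be the Lie algebra of $\widetilde N_{(i)}$. Let $\fq(i,j)$ be the space of polynomial maps $\Z^d\to\fn_i$ of total degree at most $j$. It is zero if $j<0$ or $i>k$. For the pointwise bracket and the shifts $\sigma_sp(t)=p(t+s)$ we have
\begin{equation}\label{e:q}
[\fq(i,j),\fq(i',j')]\subseteq\fq(i+i',j+j'),
\qquad(\sigma_s-1)\fq(i,j)\subseteq\fq(i,j-1).
\end{equation}
Thus $\fp=\sum_{i\ge1}\fq(i,i)$ is a finite-dimensional shift-invariant nilpotent Lie algebra, and $\fp^+=\sum_{i\ge1}\fq(i,i-1)$ is an ideal in it. Their pointwise exponentials $P\supseteq P^+$ are connected, simply connected groups of maps $\Z^d\to\widetilde N$. Put
\[
L=\{p\in P:p(\Z^d)\subseteq\widetilde\Gamma\},\qquad
E(M)=P/L=(P\rtimes\Z^d)/(L\rtimes\Z^d).
\]
The shift action on $E(M)$ is the action of $\Z^d\le P\rtimes\Z^d$ by translations.

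\begin{lemma}\label{l:poly}
The space $E(M)$ has the following properties.
\begin{itemize}
\item[(a)] It is a $2k$-step nilmanifold, and the shift has a fixed point.
\item[(b)] The map $pL\mapsto(p(t)\widetilde\Gamma)_t$ is an equivariant embedding of $E(M)$ into $\widetilde M^{\Z^d}$. Its image contains $(\iota(\alpha(t)y))_t$ for all $\alpha\in\Hom(\Z^d,N)$ and $y\in M$.
\item[(c)] Every ergodic shift-invariant measure on $E(M)$ defines a $k$-step nilsystem.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Evaluation on $\{0,\dots,k\}^d$ is continuous and injective on $P$, so $L$ is discrete. The set $\log(\widetilde\Gamma\cap\widetilde N_{(i)})$ spans $\fn_i$. For $v$ in this set and a monomial $m$ of degree at most $i$, the map $t\mapsto\exp(m(t)v)$ belongs to $L$. Hence $\log L$ spans $\fp$, and $L$ is cocompact in $P$ \cite[Chapter II]{rag}. In the same way $L\cap P^+$ is cocompact in $P^+$. The identity coset is fixed by the shift.

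To bound the step, set
\[
\fp_r=\sum_{i\ge1}\fq\bigl(i,\min(i,2i-r)\bigr),\qquad r\ge1.
\]
Then $\fp_1=\fp$ and $\fp_{2k+1}=0$. By \eqref{e:q}, both $[\fp,\fp_r]$ and $(\sigma_s-1)\fp_r$ lie in $\fp_{r+1}$. So $G=P\rtimes\Z^d$ is abelian modulo $\exp\fp_2$ and centralizes each quotient $\exp\fp_r/\exp\fp_{r+1}$. It follows that $G_{(r)}\subseteq\exp\fp_r$ for $r\ge2$, and $G$ is $2k$-step.

(b) The map is continuous and equivariant, and it is injective by the definition of $L$. Write $\iota(y)=g\widetilde\Gamma$ and $a_i=\alpha(e_i)$. The map $p(t)=\tilde a_1^{t_1}\cdots\tilde a_d^{t_d}g$ is a product of elements of $P$, and $p(t)\widetilde\Gamma=\iota(\alpha(t)y)$. The $\tilde a_i$ need not commute for this.

(c) Repeat the last argument of (a) with the filtration $\sum_{i\ge1}\fq(i,i-r)$ of $\fp^+$, which vanishes for $r=k+1$. It shows that $G^+=P^+\rtimes\Z^d$ is $k$-step. As $P^+$ is normal in $P$ and $L\cap P^+$ is cocompact in it, every $P^+$-orbit in $E(M)$ is compact. Each such orbit is shift-invariant, because $(\sigma_s-1)\fp\subseteq\fp^+$. It is therefore a nilmanifold of $G^+$. An ergodic measure is carried by the orbit closure of a generic point, hence by a single $P^+$-orbit, and Theorem~\ref{t:leibman} applies.
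\end{proof}

\subsection*{The universal system}

With $(M_j)$ the list of all $k$-step nilmanifolds, define
\[
U_{d,k}=\T\times\prod_{(n,j)\in\N^2}E(M_j),
\]
where $\Z^d$ acts trivially on $\T$. By Lemma~\ref{l:poly}(a), the finite subproducts are $2k$-step nilmanifolds with translation actions, and $U_{d,k}$ is their inverse limit.

Let $\X$ have order $k$. By Theorem~\ref{t:main} (or Theorem~\ref{t:jm}), its $\sigma$-algebra is generated by factor maps
\[
(\pi_0,\phi_n)\colon X\to\bigsqcup_j\Omega_{n,j}\times M_j,\qquad n\in\N,
\]
onto bundles with fiber actions $\alpha_{n,\xi}$. Using Lemma~\ref{l:poly}(b), define $\psi_{n,j}\colon X\to E(M_j)$ by
\[
\psi_{n,j}(x)=\bigl(\iota(\alpha_{n,\pi_0(x)}(t)\,\phi_n(x))\bigr)_{t\in\Z^d}
\qquad\text{if }\pi_0(x)\in\Omega_{n,j},
\]
and let $\psi_{n,j}(x)$ be the identity coset otherwise. These maps are measurable and equivariant a.e. Choose a Borel injection $\theta\colon\Omega\to\T$ and put $\Psi=(\theta\circ\pi_0,(\psi_{n,j})_{n,j})$. From $\Psi(x)$ one recovers $\pi_0(x)$, and then each $\phi_n(x)$ by evaluating at $t=0$. Hence $\Psi$ is an isomorphism from $\X$ to $(U_{d,k},\Psi_*\nu)$.

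Conversely, equip $U_{d,k}$ with an invariant probability measure. By Lemma~\ref{l:poly}(c), each ergodic component is generated by countably many $k$-step nilfactors, so it has order $k$. By Lemmas~\ref{l:zk} and~\ref{l:fibers}(b), so does the whole system. This proves Theorem~\ref{t:homog}(i).

\subsection*{Optimality of the step}

Let $N$ be the group of real upper unitriangular matrices of size $k+1$, let $\Gamma$ be its subgroup of integer matrices, and put $M=N/\Gamma$. Fix an absolutely continuous probability measure $\kappa$ on $N$, and let
\[
X=N\times M,\qquad\nu=\kappa\otimes m_M,\qquad T(a,y)=(a,ay).
\]
Let the first generator of $\Z^d$ act by $T$ and the others trivially. By Theorem~\ref{t:leibman} the ergodic components are $k$-step nilsystems, so $\X$ has order $k$. The circle $A=N_{(k)}/(N_{(k)}\cap\Gamma)$ acts freely on $M$. Fix a nonzero $F\in C(M)$ whose average over every $A$-orbit is zero.

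\begin{lemma}\label{l:orth}
Let $G/L$ be a $(2k-1)$-step nilmanifold and let $\tau\in G$. If $\rho$ is a $(T\times\tau)$-invariant probability measure on $X\times G/L$ with first marginal $\nu$, then
\[
\int F(y)\,\psi(z)\,d\rho(a,y,z)=0\qquad\text{for all }\psi\in C(G/L).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l:embed} we may assume that $G$ is connected and simply connected. Write $\fn_i$ and $\fg_i$ for the Lie algebras of $N_{(i)}$ and $G_{(i)}$. Consider the tori $B_N=N/N_{(2)}\Gamma$ and $B_G=G/G_{(2)}L$, and view their characters as characters of $N$ and $G$. The group $\Sigma=\{\chi(\tau):\chi\in\widehat{B_G}\}$ is countable. Hence, for $\kappa$-a.e.\ $a$,
\begin{equation}\label{e:generic}
\chi'(a)\notin\Sigma\qquad\text{for every nontrivial }\chi'\in\widehat{B_N}.
\end{equation}

Almost every ergodic component of $\rho$ has the form $\delta_a\otimes\rho'$, where $a$ satisfies \eqref{e:generic} and $\rho'$ is ergodic for the translation by $(a,\tau)$ on $M\times G/L$. By Theorem~\ref{t:leibman}, $\rho'$ is the invariant measure on a compact orbit of a closed subgroup $H\le N\times G$ containing $(a,\tau)$.

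The image of this orbit in $B_N\times B_G$ is a coset of the image $H'$ of $H$, so $H'$ is closed. A character $(\chi',\chi)$ that is trivial on $H'$ satisfies $\chi'(a)\chi(\tau)=1$, which forces $\chi'=1$ by \eqref{e:generic}. Therefore $H'\supseteq B_N\times\{0\}$. The surjection $H\to H'$ of second countable Lie groups is surjective on Lie algebras. So for every $v\in\fn_1$, the Lie algebra $\mathfrak h$ of $H$ contains an element $(v',w)$ with
\[
v'\equiv v\pmod{\fn_2},\qquad w\in\fg_2.
\]

Take the iterated bracket of $k$ such elements, associated with $v_1,\dots,v_k$; for $k=1$ this means the element itself. Its second coordinate lies in $\fg_{2k}=0$. Its first coordinate is the iterated bracket of $v_1,\dots,v_k$, because $\fn_{k+1}=0$. Thus $\mathfrak h\supseteq\fn_k\oplus0$, and $\rho'$ is invariant under the action of $A$ on the first coordinate alone. Averaging over $A$ gives $\int F\otimes\psi\,d\rho'=0$. Integrating over the ergodic components proves the lemma.
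\end{proof}

\noindent\emph{Conclusion of Theorem \ref{t:homog}.}
Suppose that $\X$ is a factor of an inverse limit $\X'$ of $(2k-1)$-step nilsystems with invariant measures. Apply Lemma~\ref{l:orth} to the joint distribution of $\X$ and any term of the inverse system, with $\tau$ given by the first generator of $\Z^d$. It shows that the pullback of $F$ to $\X'$ is orthogonal to a dense subspace of $L^2(\X')$. This contradicts $F\ne0$ and proves (ii).\qed

\end{document}
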